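\documentclass[10pt, a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Tpred}{\widehat{T}}
\DeclareMathOperator{\sol}{SOL}
\DeclareMathOperator{\opt}{OPT}

\title{A Short Analysis of Randomized Learning-Augmented\\ Multi-Option Ski Rental}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Shin, Lee, Lee, and An (2023), the consistency-robustness guarantee of their randomized algorithm for multi-option ski rental. The algorithm and the bounds are unchanged. The original robustness proof has five cases and six calculus claims. We instead bound the expected cost by one explicit function: the consistency is a single value of this function, and the robustness follows from $\ln v \le v/e$. The argument also covers the later generalization of the algorithm by Shin, Lee, and An. We complete the picture by deriving from the same inequality, without linear programming, the lower bound of $e$ on the competitive ratio.
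\end{abstract}

\section{Introduction}
A \emph{learning-augmented algorithm} is given a prediction that it may use but cannot trust. It is judged by two ratios to the offline optimum: its \emph{consistency}, which applies when the prediction is right, and its \emph{robustness}, which applies always \citep{lykouris2021, kumar2018}.

\emph{Ski rental} is a standard setting in which to study these ratios. In the \emph{multi-option} version, a skier must cover an unknown number of days by choosing repeatedly from a menu of rental periods and prices. The main theorem of \citet[Theorem~4]{shin2023a} concerns a randomized algorithm for this problem with a parameter $\lambda \in (0,1)$.\footnote{Theorem numbers and descriptions of earlier proofs refer to the arXiv versions of the cited papers.} It states that the algorithm is $\chi(\lambda)$-consistent and $(e^\lambda/\lambda)$-robust, where
\begin{equation}\label{eq:chi}
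\chi(\lambda) := \begin{cases}
1+\lambda, & \text{if } \lambda < 1/e,\\
(e+1)\lambda - \ln\lambda - 1, & \text{if } \lambda \ge 1/e.
\end{cases}
\end{equation}
Their proof of robustness distinguishes five ranges of the optimal cost, splits most of them further, and needs six calculus claims. \citet{shin2023b} generalize the theorem by a case analysis of the same kind.

In this paper, we prove the theorem without following the execution through cases. The algorithm spends geometrically growing budgets, but buys the predicted optimum when a budget falls in a window just below its cost. It does so at most once. We charge it for this purchase at \emph{every} budget in the window. The charge of a phase then depends only on its own budget, and the expected total charge is an elementary integral. Although this overcounts, it gives exactly the stated bounds.

Section~\ref{sec:rand} presents this proof. It includes the $e$-competitive algorithm of \citet[Theorem~3]{shin2023a} as the case $\lambda=1$, and a change of base gives the generalization of \citet[Theorem~3]{shin2023b}. Section~\ref{sec:lb} shows that the ratio $e$ is best possible \citep[Theorem~5]{shin2023a}, working directly with ski rental in place of the original auxiliary problem and linear program. No proof below relies on an outside result.

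\paragraph{Related Work}
Deterministic algorithms for multi-option ski rental were given by \citet{zhang2011} and, with predictions, by \citet{anand2021}. The problem is closely related to \emph{online bidding}. There, a randomly shifted geometric sequence is a folklore $e$-competitive strategy, which \citet{chrobak2008} proved optimal by LP duality.

The closest recent work is that of \citet{degryse2026} and \citet{lee2026}. Both describe a randomized bidding strategy by a function and express its expected cost as an integral of that function. Lee et al.\ also note that the algorithm studied here fits this description. Our Lemma~\ref{lem:charge} is a version of their cost formula, and we claim no credit for that idea. These papers obtain better trade-offs than~\eqref{eq:chi}, and the one of Lee et al.\ is optimal throughout. Their strategies are different, however: they are defined by delay differential equations, whose solutions must then be shown to describe valid strategies. To our knowledge, what is new here is the closed form~\eqref{eq:F} for the overcharged cost and the one-line bound~\eqref{eq:tangent}, which together replace the case analysis.

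Section~\ref{sec:lb} combines known ingredients. The rapidly growing rental periods come from \citet{shin2023a}, and \citet{meng2026} similarly reads record purchases as bids in multislope ski rental. Averaging over a random input is the method of \citet{yao1977}, applied to bidding by \citet{angelopoulos2025} and \citet{basiak2026}, among others. The distribution we use is a discretization of the familiar one with tail $1/x$.

\section{Preliminaries}\label{sec:prelim}
An instance has finitely many \emph{options}. Option $i$ lasts $d_i \in \{1,2,\ldots\}\cup\{\infty\}$ days and has a rational cost $c_i>0$. A \emph{solution} is a sequence of options, with repetitions allowed, and it \emph{covers} as many days as the sum of their durations. The algorithm pays for a new option whenever a skiing day begins uncovered. It learns the number $T$ of skiing days only when the last one ends, and $T$ does not depend on its random choices. We write $\sol$ for the total amount it pays.

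Let $\opt(t)$ denote both a cheapest solution covering at least $t$ days and its cost, which is nondecreasing in $t$. Let $b(x)$ be a solution, possibly empty, that covers as many days as possible at cost at most $x$. Thus $b(x)$ covers $T$ days whenever $x \ge \opt(T)$.

An algorithm is \emph{$\gamma$-competitive} if $\E[\sol] \le \gamma\opt(T)$ on every input. An algorithm that also receives a prediction $\Tpred$ is \emph{$\chi$-consistent} if $\E[\sol]\le\chi\opt(T)$ whenever $T=\Tpred$, and \emph{$\rho$-robust} if $\E[\sol]\le\rho\opt(T)$ for all $T$ and $\Tpred$.

Our algorithms work in \emph{phases}. A phase may \emph{append} a solution, whose options are then paid for one at a time as they are needed. The next phase is entered only if a skiing day arrives that the appended solutions together do not cover. In particular, $\sol$ is at most the total cost of the appended solutions.

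Since the logarithm lies below its tangent at $e$, we have
\begin{equation}\label{eq:log}
\ln v \le v/e \qquad \text{for all } v>0.
\end{equation}

\section{Randomized Algorithm}\label{sec:rand}

\paragraph{Assumptions}
Fix $\lambda\in(0,1]$ and let $\rho := e^\lambda/\lambda$. Taking $v=e^\lambda$ in~\eqref{eq:log} shows that $\rho\ge e$. We scale the costs so that $\opt(\Tpred)=1$, and let $k$ be any integer with $e^{-k}\le\min\{\lambda,\opt(1)\}$.

\paragraph{Algorithm Description}
Draw $U$ uniformly from $[0,1)$. For $i=-k,-k+1,\ldots$, phase $i$ has \emph{budget} $x_i := e^{i+U}$. If $x_i\in[\lambda,1)$, the phase appends $\opt(\Tpred)$, unless an earlier phase has already done so. If $x_i\notin[\lambda,1)$, it appends $b(x_i)$.

This is the algorithm of \citet[Section~4.2]{shin2023a}, with all costs divided by $e^k$ and their random multiplier $\alpha$ written as $e^U$.

\begin{thm}\label{thm:main}
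For every $\lambda\in(0,1]$, the algorithm is $\chi(\lambda)$-consistent and $(e^\lambda/\lambda)$-robust, with $\chi$ as in~\eqref{eq:chi}.
\end{thm}

A phase of budget $x$ costs at most $w(x)$, where $w(x):=1$ for $x\in[\lambda,1)$ and $w(x):=x$ otherwise. Define
\[
F(y) := \int_0^y \frac{w(x)}{x}\,dx .
\]
The integrand is $1/x$ on $[\lambda,1)$ and $1$ elsewhere. Hence $F(y)=y$ for $y\le\lambda$, while for $y\ge\lambda$,
\begin{equation}\label{eq:F}
F(y) = \lambda+\ln\frac{z}{\lambda}+(y-z) = \ln(\rho z)+(y-z), \qquad\text{where } z:=\min\{y,1\}.
\end{equation}

\begin{lem}\label{lem:charge}
Let $\theta\ge e^{-k}$. If $T$ days are covered at the end of any phase whose budget is at least $\theta$, then $\E[\sol]\le F(e\theta)$.
\end{lem}
\begin{proof}
Every phase that is entered has budget below $e\theta$. For the first phase, this holds because $x_{-k}<e^{1-k}\le e\theta$. A later phase $i$ is entered only if phase $i-1$ left day $T$ uncovered, which requires $x_i/e=x_{i-1}<\theta$. The budget $x_i$ has density $1/x$ on $[e^i,e^{i+1})$, and these intervals are disjoint. Therefore
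\[
\E[\sol] \le \sum_{i\ge -k}\E\bigl[w(x_i)\,\mathbf{1}\{x_i<e\theta\}\bigr] = \int_{e^{-k}}^{e\theta}\frac{w(x)}{x}\,dx \le F(e\theta). \qedhere
\]
\end{proof}

\paragraph{Consistency Analysis}
Let $T=\Tpred$, so that $\opt(T)=1$. After a phase of budget $x\ge\lambda$, the solution contains either $\opt(\Tpred)$ or $b(x)$ with $x\ge1$, and so covers $T$ days. Lemma~\ref{lem:charge} with $\theta=\lambda$ gives $\E[\sol]\le F(e\lambda)$. By~\eqref{eq:F}, this equals $\lambda+1$ if $e\lambda<1$, and $\lambda-\ln\lambda+e\lambda-1$ otherwise. That is, $F(e\lambda)=\chi(\lambda)$.

\paragraph{Robustness Analysis}
Let $T$ be arbitrary. After a phase of budget $x\ge\opt(T)$, the solution contains either $b(x)$ or $\opt(\Tpred)$. The former covers $T$ days. So does the latter, since in that case $\opt(T)\le x<1=\opt(\Tpred)$ and hence $T<\Tpred$. As $\opt(T)\ge\opt(1)\ge e^{-k}$, Lemma~\ref{lem:charge} gives $\E[\sol]\le F(e\opt(T))$.

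It remains to see that $F(y)\le(\rho/e)\,y$ for all $y>0$. For $y\le\lambda$, this is just $\rho\ge e$. For $y\ge\lambda$, we use~\eqref{eq:log} on the first term of~\eqref{eq:F} and $\rho\ge e$ on the second:
\begin{equation}\label{eq:tangent}
F(y)=\ln(\rho z)+(y-z)\le\frac{\rho}{e}\,z+\frac{\rho}{e}\,(y-z)=\frac{\rho}{e}\,y .
\end{equation}
Thus $\E[\sol]\le\rho\opt(T)$, and Theorem~\ref{thm:main} is proved. \qed

\paragraph{Final Remarks}
For $\lambda=1$, the window $[\lambda,1)$ is empty and $\rho=e$. Supplying the dummy prediction $\Tpred=1$ then gives an $e$-competitive algorithm that needs no prediction. For $\lambda=0$, one appends $\opt(\Tpred)$ first, which is $1$-consistent, and no robustness is claimed.

The proof also works for any growth factor $\delta>1$. Use the budgets $x_i:=\delta^{i+U}$, with $\delta^{-k}\le\min\{\lambda,\opt(1)\}$. In Lemma~\ref{lem:charge}, the entered phases now have budgets below $\delta\theta$ and the density is $1/(x\ln\delta)$, so the bound becomes $F(\delta\theta)/\ln\delta$. The function $F$ and the two choices of $\theta$ stay the same. By~\eqref{eq:F} and~\eqref{eq:tangent}, the algorithm has consistency and robustness at most
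\[
\frac{F(\delta\lambda)}{\ln\delta}=\begin{cases}
1+\dfrac{\lambda}{\ln\delta}, & \text{if } \lambda<1/\delta,\\[2ex]
\dfrac{(\delta+1)\lambda-\ln\lambda-1}{\ln\delta}, & \text{if } \lambda\ge1/\delta,
\end{cases}
\qquad\text{and}\qquad
\frac{\delta}{e\ln\delta}\cdot\frac{e^\lambda}{\lambda},
\]
respectively. For $\delta\ge e$ and $\lambda=\delta^{-s}$, these are the bounds of \citet[Theorem~3]{shin2023b}.

\section{Lower Bound}\label{sec:lb}
Inequality~\eqref{eq:log} also shows that the case $\lambda=1$ cannot be improved.

\begin{thm}\label{thm:lb}
If a randomized algorithm for multi-option ski rental is $\gamma$-competitive, then $\gamma\ge e$.
\end{thm}
\begin{proof}
Fix a rational $q\in(1,2]$ and integers $n\ge1$ and $C\ge enq^n$. For $i=1,\ldots,n$, let option $i$ last $C^i$ days and cost $q^i$. Let $T:=C^K$, where $K\in\{1,\ldots,n\}$ is random with $\Pr[K>j]=q^{-j}$ for $j=0,\ldots,n-1$. Option $K$ alone covers $T$ days, so
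\begin{equation}\label{eq:lbopt}
\E[\opt(T)]\le\E[q^K]=1+\sum_{j=0}^{n-1}(q^{j+1}-q^j)\Pr[K>j]=1+n(q-1).
\end{equation}

We claim that every deterministic algorithm pays at least $en\ln q$ in expectation. List the options it buys when $K=n$, in order. For any value of $K$, it pays for an entry of this list exactly when the earlier entries cover fewer than $C^K$ days. If the list has at least $C$ entries, the event $K=n$ alone contributes at least $Cq^{-n}\ge en\ge en\ln q$.

Suppose then that the list has fewer than $C$ entries. Call an entry a \emph{record} if its option index exceeds those of all earlier entries. Let $i_1<\cdots<i_r$ be the indices of the records, and set $i_0:=0$. We have $i_r=n$, since fewer than $C$ options of index below $n$ cannot cover $C^n$ days. Likewise, the entries before the $j$-th record cover fewer than $C^{i_{j-1}+1}$ days. This record is therefore paid for whenever $K>i_{j-1}$, which has probability $q^{-i_{j-1}}$. By~\eqref{eq:log},
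\[
\E[\sol]\ge\sum_{j=1}^r q^{\,i_j-i_{j-1}}\ge e\sum_{j=1}^r(i_j-i_{j-1})\ln q=en\ln q,
\]
which proves the claim.

The claim applies to each outcome of the random choices of a $\gamma$-competitive algorithm. Averaging over them and using~\eqref{eq:lbopt} gives $en\ln q\le\gamma\,(1+n(q-1))$. Letting $n\to\infty$ yields $\gamma\ge e\ln q/(q-1)$, and letting $q\to1$ yields $\gamma\ge e$.
\end{proof}

\end{document}
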